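\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Interval exchange phases of multicomponent lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two species on a chain, a convex repulsion selects the codings of circle
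rotations. We determine, for any number of species and every composition, the
ground states of chains with a strongly screened repulsive pair interaction,
and the low temperature equilibrium states of the corresponding layered lattice
gases on $\ZZ^3$. They are unique and are described by interval exchange
transformations. In particular, with three or more species, all but an
exponentially small fraction of the compositions give turbulent crystals in the
sense of Ruelle.
\end{abstract}

\maketitle

\section{Introduction}

Hubbard \cite{H} and Pokrovsky and Uimin \cite{PU} determined the ground states
of a chain of particles and holes with a convex repulsive pair interaction. At
every density these are the \emph{most homogeneous configurations}, which are
obtained by coding a rotation of the circle. They are periodic or quasiperiodic
according as the density is rational or irrational. The model is a basic
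example of non-periodic order produced by two-body forces, see \cite{BB,EKM}.

Ruelle \cite{R} asked whether a third kind of order can occur in equilibrium at
positive temperature. His \emph{turbulent crystals} break translation
invariance, but have fuzzy diffraction peaks where a crystal or a quasicrystal
has sharp ones. The search for models with such weak forms of order is surveyed
in \cite{vE}. In the space of all summable many-body interactions, generic
ground states are weakly mixing and have singular spectrum \cite{EM2}. At
positive temperature, non-periodic order is known to exist for certain slowly
decaying pair interactions \cite{EM1}. Van Enter, Mi\k{e}kisz and Zahradn\'ik
\cite{EMZ} obtained it on $\ZZ^3$, in layers that follow the Thue--Morse
sequence, from an exponentially decaying many-body interaction designed for that
sequence. Recently, Mi\k{e}kisz and Taati \cite{MT} constructed quasicrystalline
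Gibbs states for a finite range interaction on $\ZZ^4$. In the opposite
direction, multicomponent models with rapidly decaying pair interactions have no
singular continuous diffraction at high temperature \cite{BZ}.

We know of no answer in the literature to the following two questions.
\begin{enumerate}
\item What replaces the most homogeneous configurations when there are more than
two species?
\item Can an exponentially decaying pair interaction have turbulent equilibrium
states at positive temperature, and can such states be typical?
\end{enumerate}

We answer both for an open set of strongly screened pair interactions, and the
second answer follows from the first. To give one example, place a charge
$q_v\in\{0,\frac12,1\}$ at each site $v=(x,z)$ of $\ZZ^2\times\ZZ$, and let
\begin{equation}\label{intro}
H=10\sum_{z}\sum_{\langle x,x'\rangle}\one[q_{(x,z)}\neq q_{(x',z)}]
+\sum_x\sum_{z<z'}\frac{10^{-(z'-z)}}{(z'-z)^2}\,q_{(x,z)}\,q_{(x,z')},
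\end{equation}
where $\langle x,x'\rangle$ runs over the edges of $\ZZ^2$. Equal charges
attract within a layer, and charges repel along a column. For this model, and
for all those described in Definition \ref{admissible} and section
\ref{sect gas}, we prove that
\begin{enumerate}
\item at every composition, a single column has a unique invariant ground state,
namely the coding of the interval exchange whose interval lengths are the
densities of the species, Theorem \ref{ground};
\item at every sufficiently low temperature and every composition in which all
species are present, the model on $\ZZ^3$ has a unique translation invariant
equilibrium state; each layer has a dominant species, and the sequence of
dominant species is the coding of an interval exchange, Theorem \ref{main};
\item any property of almost all interval exchanges holds for this one, except
on a set of compositions whose measure is exponentially small in the inverse
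temperature, Theorem \ref{typical}.
\end{enumerate}

Combining this with theorems of Avila and Forni and of Veech, we find that for
most compositions the equilibrium state of \eqref{intro} is weakly mixing, has
long range order and singular continuous diffraction, and has no Bragg peaks
other than those of the lattice, Corollary \ref{turbulent}. Our interactions are
anisotropic and of infinite range. We make no claim about finite range
interactions or about weak screening.

The closest precedent for (1) is the work of De Luca, Edson and Zamboni
\cite{DEZ}, who related the arrangements maximizing a semi-regular continuant to
symmetric interval exchanges. The main difficulty lies in (2). The energy
differences that select the sequence of layers are exponentially small in the
length of the patterns involved, so they must be compared with thermal
fluctuations on all scales at one fixed temperature. We do this by switching two
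independent samples along a random surface. The outcome, Theorem \ref{once}, is
a positive temperature analogue of the crossing lemma of Aubry and Le Daeron
\cite{AL}.

Section \ref{sect crossings} defines crossings of sequences and the class of
interactions, and section \ref{sect ground} determines the ground states. We
recall the necessary facts on Gibbs measures in section \ref{sect gas}. The
switching argument occupies section \ref{sect switching}, and the results (2)
and (3) are proved in section \ref{sect equilibrium}. Section \ref{sect ordered}
supplies the Peierls estimate used in these proofs.

\section{Crossings of sequences}\label{sect crossings}

Fix a set of species $A=\{1,\dots,k\}$ with $k\ge2$, and a permutation $\pi$ of
$A$. Let $\Delta$ be the simplex of probability vectors on $A$ and
$\Delta^\circ$ its relative interior. On $\RR^k$ we use the $\ell^1$ norm
$|\cdot|$.

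\subsection{Overlaps and crossings}
Two sequences $w,w'\in A^\ZZ$ have an \emph{overlap} $(s,t)$, where $s<t$, if
$w_z=w'_z$ for $s<z<t$, whereas $w_s\ne w'_s$ and $w_t\neq w'_t$. The case
$t=s+1$ is allowed.

\begin{defn}\label{crossing}
Let $a,b,c,d\in A$, and let $u$ be a finite word, possibly empty. The words
$auc$ and $bud$ form a \emph{crossing pair} if
\begin{equation}\label{sign}
(\pi(a)-\pi(b))(c-d)<0.
\end{equation}
The sequences $w,w'$ \emph{cross} in the overlap $(s,t)$ if $w_s\cdots w_t$ and
$w'_s\cdots w'_t$ form a crossing pair. A shift invariant probability measure on
$A^\ZZ$ is \emph{non-crossing} if there is no crossing pair whose two words both
have positive probability.
\end{defn}

\begin{remark}
The absence of crossing pairs is the order condition of Ferenczi and Zamboni
\cite{FZ}. The terms overlap, crossing and resolution are used as in \cite{CS},
where a crossing of two snake graphs is resolved by switching two perfect
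matchings inside the overlap. Section \ref{sect switching} uses a switching of
this kind for two random configurations.
\end{remark}

\subsection{Resolution of a crossing}
A \emph{pair potential} is a family of functions $\Phi_r\colon A\times A\to\RR$,
$r\ge1$. The number $\Phi_r(a,c)$ is the energy of species $a$ at position $z$
together with species $c$ at position $z+r$. Put
\[
D_r(a,b;c,d)=\Phi_r(a,c)+\Phi_r(b,d)-\Phi_r(a,d)-\Phi_r(b,c).
\]
This vanishes if $a=b$ or $c=d$. We \emph{resolve} a crossing in $(s,t)$ by
exchanging $w_z$ and $w'_z$ for all $z>s$. Each pair of positions $z\le s$,
$z'\ge t$ then lowers the total energy by $D_{z'-z}(w_z,w'_z;w_{z'},w'_{z'})$,
and no other pair changes it.

\begin{defn}\label{admissible}
The potential $\Phi$ is \emph{admissible} if there are an even function
$J\colon\ZZ\to(0,\infty)$ and constants $0<\gamma\le1$, $0<\theta<1$ and $M>0$
such that, for all $r\geq1$,
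\begin{itemize}
\item[(A1)] $|\Phi_r|\le J(r)$ and $|D_r|\le J(r)$ for all arguments;
\item[(A2)] $D_r(a,b;c,d)\ge\gamma J(r)$ whenever \eqref{sign} holds;
\item[(A3)] $J(r+1)\le\theta J(r)$, and $\Theta:=(1-\theta)^{-2}<1+\gamma$;
\item[(A4)] $\sum_{y\in\ZZ}J(y)J(z-y)\le MJ(z)$ for all $z\in\ZZ$.
\end{itemize}
\end{defn}

We write $\|J\|=\sum_{z\in\ZZ}J(z)$. For $s<t$, condition (A3) gives
\begin{equation}\label{straddle}
\sum_{z\le s,\ z'\ge t}J(z'-z)=\sum_{m\ge0}(m+1)J(t-s+m)\le\Theta\,J(t-s).
\end{equation}

\begin{example}\label{charges}
Choose charges $0=q_1<\dots<q_k=1$ with smallest gap $g$, and $\theta$ with
$(1-\theta)^{-2}<1+g^2$. Let $J(r)=\theta^{|r|}/\max(1,r^2)$ and
$\Phi_r(a,c)=J(r)q_aq_c$. Then $D_r=J(r)(q_a-q_b)(q_c-q_d)$, so (A1)--(A3) hold
with $\pi(a)=k+1-a$ and $\gamma=g^2$. Condition (A4) holds because one of $|y|$
and $|z-y|$ is at least $|z|/2$. The model \eqref{intro} has $g=1/2$ and
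$\theta=1/10$. An arbitrary permutation $\pi$ is obtained from
$\Phi_r(a,c)=J(r)q_{k+1-\pi(a)}q_c$.
\end{example}

\begin{remark}
Admissibility is an open condition. If $|\Phi'_r-\Phi_r|\le\delta J(r)$ for all
$r$, with $\delta$ small, then $\Phi'$ is admissible with the function
$(1+4\delta)J$ and with $(\gamma-4\delta)/(1+4\delta)$ in place of $\gamma$.
\end{remark}

\section{Interval exchanges and ground states}\label{sect ground}

\subsection{Interval exchanges}
For $\lambda\in\Delta$, divide $[0,1)$ into consecutive half-open intervals
$I_1,\dots,I_k$ of lengths $\lambda_1,\dots,\lambda_k$. The \emph{interval
exchange} $T=T_\lambda$ translates $I_a$ onto the interval with left endpoint
$\sum_{\pi(b)<\pi(a)}\lambda_b$. It is a bijection that preserves Lebesgue
measure. The \emph{coding} of $\xi\in[0,1)$ is the sequence $w$ defined by
$T^z\xi\in I_{w_z}$. Let $\nu_\lambda$ be the law of the coding of a uniformly
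distributed point.

The next statement is a version for measures of the characterization in
\cite{FZ}.

\begin{thm}\label{rigid}
The measure $\nu_\lambda$ is the only non-crossing measure whose one-letter
marginal is $\lambda$.
\end{thm}

\begin{proof}
Suppose that the codings of $\xi$ and $\xi'$ read $auc$ and $bud$ from position
$0$, with $\pi(a)>\pi(b)$. Then $T\xi>T\xi'$. Since $T$ is increasing on each of
the intervals, we get $T^{|u|+1}\xi>T^{|u|+1}\xi'$, and hence $c\ge d$. Thus
$\nu_\lambda$ is non-crossing.

Let $\nu$ be any non-crossing measure with marginal $\lambda$. We show by
induction on the length that the probabilities of all words are determined. Fix
a word $u$, and regard $m(a,c)=\nu[auc]$ as a measure on $A\times A$. Its
marginals $\nu[au]$ and $\nu[uc]$ are known by induction. Let
$P=\{a:\pi(a)\le i\}$ and $Q=\{c:c\le j\}$. One of the sets $P^c\times Q$ and
$P\times Q^c$ has measure zero, since otherwise there would be a crossing pair.
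Therefore
\[
m(P\times Q)=\min\{m(P\times A),\,m(A\times Q)\},
\]
and as $i$ and $j$ vary, these numbers determine $m$.
\end{proof}

\begin{lem}\label{coupling}
Let $w$ and $w'$ be the codings of the same uniformly distributed point under
$T_\lambda$ and $T_{\lambda'}$. For $n\geq0$, the probability that they differ
somewhere in $[-n,n]$ is at most $4k(n+1)^2|\lambda-\lambda'|$.
\end{lem}

\begin{proof}
Put $\delta=|\lambda-\lambda'|$. Corresponding endpoints of the two exchanges
differ by at most $\delta$, and so do corresponding translation lengths. Suppose
that, for $0\le j\le n$, the point $T_\lambda^j\xi$ is at distance more than
$(j+1)\delta$ from the $k-1$ division points. Then, by induction on $j$, we have
$|T_\lambda^j\xi-T_{\lambda'}^j\xi|\le j\delta$ and $w_j=w'_j$. The hypothesis
fails with probability at most
$\sum_{j=0}^n2k(j+1)\delta\le2k(n+1)^2\delta$. The same argument for the inverse
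maps and the image intervals handles the negative positions.
\end{proof}

\subsection{Ground states}
The energy per site of a shift invariant measure $\nu$ is
$\cale(\nu)=\sum_{r\ge1}\int\Phi_r(w_0,w_r)\,d\nu$.

\begin{thm}\label{ground}
Assume \textup{(A1)--(A3)}. For every $\lambda\in\Delta$, the measure
$\nu_\lambda$ is the unique minimizer of $\cale$ among the shift invariant
probability measures with one-letter marginal $\lambda$.
\end{thm}

\begin{proof}
A minimizer $\nu$ exists by compactness. By Theorem \ref{rigid}, it is enough to
show that it is non-crossing. Suppose that $auc$, $bud$ is a crossing pair with
$p=\nu[auc]\,\nu[bud]>0$, and let $n=|u|+1$.

Let $w,w'$ be independent with law $\nu$. Call $y$ a \emph{cut} if $w$ and $w'$
read $auc$ and $bud$, respectively, on $[y,y+n]$. Exactly two sequences
$\zeta\in\{\pm1\}^\ZZ$ have the property that $\zeta_{y+1}\ne\zeta_y$ precisely
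when $y$ is a cut. Choose one of them with a fair coin, and exchange $w_z$ and
$w'_z$ wherever $\zeta_z=-1$. This resolves the crossings at all cuts. The two
new sequences have the same shift invariant law $\tilde\nu$, its marginal is
$\lambda$, and
\[
2\bigl(\cale(\tilde\nu)-\cale(\nu)\bigr)
=-\sum_{r\ge1}\EE\bigl[D_r(w_0,w'_0;w_r,w'_r)\,\one[\zeta_0\ne\zeta_r]\bigr].
\]
The $r$th integrand vanishes unless $w_r\ne w'_r$ and there is a cut $y$ in
$[0,r)$. Since $w$ and $w'$ agree on $(y,y+n)$, such a cut lies in $[0,r-n]$. So
the terms with $r<n$ vanish. If $0$ is a cut, then there is no cut in $(0,n)$,
and therefore the term with $r=n$ contributes at most $-p\gamma J(n)$. A term
with $r>n$ contributes at most $p(r-n+1)J(r)$. By \eqref{straddle}, the total is
at most $pJ(n)(\Theta-1-\gamma)<0$, a contradiction.
\end{proof}

Condition (A4) was not used, so the theorem also covers the potentials
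$\theta^rq_aq_c$ and $\theta^rr^{-1}q_aq_c$, with $q$ and $\theta$ as in Example
\ref{charges}.

\section{Layered lattice gases}\label{sect gas}

From now on we fix an admissible potential $\Phi$ and a number $K\ge8\|J\|$.

\subsection{Gibbs measures and equilibrium states}
We write the sites of $\ZZ^3$ as $v=(x,z)$, with $x\in\ZZ^2$. The \emph{layer}
$z$ is $\ZZ^2\times\{z\}$, and a \emph{horizontal edge} is a nearest neighbour
edge inside a layer. For chemical potentials $h\in\RR^k$ and a configuration
$\sigma\in A^{\ZZ^3}$, the Hamiltonian is
\[
H_h(\sigma)=K\sum_{\{v,v'\}\text{ horizontal}}\one[\sigma_v\ne\sigma_{v'}]
+\sum_x\sum_{z<z'}\Phi_{z'-z}(\sigma_{(x,z)},\sigma_{(x,z')})
-\sum_vh_{\sigma_v}.
\]
Gibbs measures at inverse temperature $\beta$ are defined by the DLR equations,
see \cite{G}. The translation by $y\in\ZZ^3$ is denoted by $\tau_y$.

The \emph{composition} $\rho(\mu)\in\Delta$ of a translation invariant
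probability measure $\mu$ is the law of $\sigma_0$. Its \emph{free energy}
$f(\mu)$ is the energy per site for $H_0$ minus $\beta^{-1}$ times the entropy
per site. The function $f$ is affine and lower semicontinuous. By the variational
principle, the translation invariant Gibbs measures for $H_h$ are exactly the
minimizers of $f(\mu)-h\cdot\rho(\mu)$, see \cite[Chapter 15]{G}.

\begin{defn}
An \emph{equilibrium state of composition} $\rho$ is a minimizer of $f$ among the
translation invariant measures of composition $\rho$. The minimum is denoted by
$\varphi(\rho)$.
\end{defn}

Such states exist, and $\varphi$ is convex. For $\beta\ge1$ we have
$|\varphi|\le\|J\|+\log k$, the upper bound coming from mixtures of constant
configurations. Let $\rho\in\Delta^\circ$, and let $h$ be a subgradient of
$\varphi$ at $\rho$ with $\sum h_a=0$. Then every equilibrium state of
composition $\rho$ is a Gibbs measure for $H_h$. The one-site conditional
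distributions of a Gibbs measure determine $h$, so the subgradient is unique.
Thus $\varphi$ is differentiable on $\Delta^\circ$, and its gradient $h(\rho)$ is
continuous. Conversely, every translation invariant Gibbs measure is an
equilibrium state for some composition in $\Delta^\circ$.

We shall use the constants
\begin{gather*}
\eps=\sqrt k\,e^{-\beta K/8},\qquad
\eta=\sum_{\ell\ge4}\ell^3(6\eps)^\ell,\qquad
\alpha=\beta\eta,\\
c_0=16k\Bigl(1+\sum_{z\in\ZZ}(|z|+1)^2J(z)\Bigr).
\end{gather*}
Note that $\alpha=O(\beta e^{-\beta K/2})$ as $\beta\to\infty$. Throughout, we
assume that $\beta\ge\beta_0$, where $\beta_0\geq1$ is so large that
$6\eps<1$ and
\begin{equation}\label{small}
\alpha\max\{M,\|J\|,c_0\}\le\tfrac12,\qquad
4\eta+2\alpha M\Theta<1+\gamma-\Theta
\end{equation}
for all $\beta\ge\beta_0$. These conditions do not involve $h$.

\subsection{Ordered measures}
We need the Peierls argument in the following form.

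\begin{lem}\label{peierls}
Consider a random set of horizontal edges, called broken, that contains each
finite set $E$ with probability at most $(2\eps)^{|E|}$. Almost surely, the
unbroken edges of each layer have exactly one infinite cluster, the \emph{sea},
and the connected components of its complement in the layer, the \emph{islands},
are finite. There are weights $p(C)\ge0$ with
\[
\sum_{C\ni v}|C|\,p(C)\le\eta\qquad\text{for all }v,
\]
such that distinct finite sets $C_1,\dots,C_n$ are all islands with probability
at most $p(C_1)\cdots p(C_n)$.
\end{lem}

\begin{proof}
At most $\ell3^\ell$ dual circuits of length $\ell$ surround a given site, and at
most $4\cdot3^{\ell-1}$ self-avoiding dual paths of length $\ell$ start at a
given point. Since $6\eps<1$, almost surely a layer has no infinite broken dual
path, and only finitely many broken dual circuits surround the origin. By the
first property, every box is surrounded by an unbroken circuit. By the second,
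such a circuit lies in an infinite cluster if the box is large. This proves the
first assertion.

An island is connected and has connected complement in its layer. Its edge
boundary $\partial C$ is therefore dual to a circuit, and $|C|\le|\partial C|^2$.
The edges of $\partial C$ lead to the sea, so they are broken, and distinct
islands have disjoint edge boundaries. Take $p(C)=(2\eps)^{|\partial C|}$ for the
finite connected subsets of a layer with connected complement, and $p(C)=0$ for
all other sets.
\end{proof}

An edge $\{v,v'\}$ is \emph{broken in} $\sigma$ if $\sigma_v\ne\sigma_{v'}$. For
a finite set $E$ of horizontal edges, let $B_E$ be the event that all edges of
$E$ are broken in $\sigma$.

\begin{defn}
A probability measure $\mu$ on $A^{\ZZ^3}$ is \emph{ordered} if
$\mu(B_E)\le\eps^{|E|}$ for all $E$. Its \emph{stacking sequence} is the random
sequence $w\in A^\ZZ$ in which $w_z$ is the species that occupies the sea of
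layer $z$.
\end{defn}

Equivalently, $w_z$ is the only species that forms circuits around arbitrarily
large boxes in layer $z$. Hence $w$ is tail measurable and invariant under
horizontal translations.

\begin{thm}\label{ordered}
Let $\mu$ be a translation invariant Gibbs measure for $H_h$. Then $\mu$ is
ordered. For almost every value $w$ of the stacking sequence, the conditional
measure $\mu_w=\mu(\,\cdot\mid w)$ is an ordered Gibbs measure for $H_h$.
\end{thm}

The proof is postponed to section \ref{sect ordered}.

\section{Switching}\label{sect switching}

In this section $\mu$ and $\mu'$ are ordered Gibbs measures for $H_h$ and
$H_{h'}$, at the same temperature, whose stacking sequences are almost surely
equal to two fixed sequences $w$ and $w'$. Let $\sigma,\sigma'$ be independent
with laws $\mu,\mu'$. For $S\subset\ZZ^3$, the pair $(\sigma,\sigma')^S$ is
obtained by exchanging $\sigma_v$ and $\sigma'_v$ for all $v\in S$. Exchanging
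two samples on random clusters is a technique of van den Berg \cite{vdB} and
Sheffield \cite{Sh}, and the bond variables below are those of Edwards and Sokal
\cite{ES}.

\subsection{Open bonds}
There is one \emph{bond} for each term of the Hamiltonian. The \emph{horizontal}
bonds are the horizontal edges, and the \emph{vertical} bonds are the pairs of
distinct sites in a column. For each site $v$, a \emph{ghost} bond joins $v$ to
an extra vertex, at which nothing is ever exchanged.

Let $U_e$ be the term of $\beta(H_h(\sigma)+H_{h'}(\sigma'))$ that belongs to the
bond $e$. Let $\widetilde U_e$ be its value after an exchange at exactly one
endpoint, and put $\kappa_e=\widetilde U_e-U_e$. An exchange at one endpoint
interchanges $U_e$ and $\widetilde U_e$, and an exchange at both endpoints
preserves them. For a vertical bond with lower endpoint $v$ and upper endpoint
$v'$ at distance $r$,
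\begin{equation}\label{kappa}
\kappa_e=-\beta D_r(\sigma_v,\sigma'_v;\sigma_{v'},\sigma'_{v'}),\qquad
|\kappa_e|\le\beta J(r).
\end{equation}
We have $|\kappa_e|\le2\beta K$ for horizontal bonds, and
$|\kappa_e|\le\beta|h-h'|$ for ghost bonds. In all cases $\kappa_e=0$ if $\sigma$
and $\sigma'$ agree at an endpoint of $e$ in $\ZZ^3$.

Given $\sigma$ and $\sigma'$, declare the bonds \emph{open} independently, the
bond $e$ with probability $1-e^{-\max(\kappa_e,0)}\le|\kappa_e|$. The other bonds
are \emph{closed}. Write $\PP$ and $\EE$ for the joint law and its expectation.

\begin{lem}\label{switch}
Let $\Lambda\subset\ZZ^3$ be finite, let $\calb$ be a set of bonds, and let
$\omega$ be the set of open bonds of $\calb$ that meet $\Lambda$. Let
$S=S(\omega)\subset\Lambda$ be such that no bond of $\omega$ has exactly one
endpoint in $S$. Let $X$ be the sum of $\kappa_e$ over the bonds $e\notin\calb$
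that have exactly one endpoint in $S$. Then, for every bounded measurable $F$,
\[
\EE\bigl[F\bigl((\sigma,\sigma')^S,\omega\bigr)e^{-X}\bigr]
=\EE\bigl[F\bigl((\sigma,\sigma'),\omega\bigr)\bigr].
\]
In particular, $\EE X\ge0$.
\end{lem}

\begin{proof}
The sum of $|\kappa_e|$ over the bonds meeting $\Lambda$ is uniformly bounded. So
$X$ is bounded, and $\omega$ is almost surely finite. Condition on $\sigma$ and
$\sigma'$ outside $\Lambda$. By the DLR equations, the probability of
$(\sigma_\Lambda,\sigma'_\Lambda,\omega)$ is proportional to a product over the
bonds meeting $\Lambda$, with factors
\[
\begin{cases}
e^{-U_e}&\text{if }e\notin\calb,\\
e^{-\max(U_e,\widetilde U_e)}&\text{if $e\in\calb$ is closed},\\
e^{-U_e}-e^{-\max(U_e,\widetilde U_e)}&\text{if $e\in\calb$ is open}.
\end{cases}
\]
For fixed $\omega$, the exchange on $S(\omega)$ is an involution. It preserves
each factor of the second kind. It preserves each factor of the third kind,
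because an open bond of $\calb$ has both or none of its endpoints in $S$. It
multiplies the product of the factors of the first kind by $e^{-X}$. This proves
the identity. Taking $F=1$ and using Jensen's inequality gives $\EE X\ge0$.
\end{proof}

\subsection{Clusters in common layers}
Call a horizontal edge broken if it is broken in $\sigma$ or in $\sigma'$. By
independence, all edges of $E$ are broken with probability at most
$\sum_{E'\subset E}\eps^{|E'|}\eps^{|E\setminus E'|}=(2\eps)^{|E|}$. Thus Lemma
\ref{peierls} applies, and in this section seas and islands refer to these broken
edges. On the sea of layer $z$ we have $(\sigma_v,\sigma'_v)=(w_z,w'_z)$, and a
given site lies in an island with probability at most $\eta$.

A layer $z$ is \emph{common} if $w_z=w'_z$. Let $Z$ be a set of common layers,
and let $v$ be a site in a layer $z\in Z$. Define $G_Z(v)$ to be the cluster of
$v$ in the graph of open horizontal and vertical bonds with both endpoints in
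$\ZZ^2\times Z$.

\begin{lem}\label{clusters}
\begin{itemize}
\item[(a)] $\EE\bigl[\,|G_Z(v)|\,\one[v\text{ lies in an island}]\,\bigr]\le2\eta$.
If $v$ does not lie in an island, then no bond at $v$ is open.
\item[(b)] For $z'\notin Z$, the probability that an open bond joins $G_Z(v)$ to
layer $z'$ is at most $2\alpha J(z'-z)$.
\item[(c)] The probability that a site of $G_Z(v)$ has an open ghost bond is at
most $2\alpha|h-h'|$.
\end{itemize}
\end{lem}

\begin{proof}
In a common layer, $\sigma$ and $\sigma'$ agree on the sea. So every endpoint of
an open bond in such a layer lies in an island, and the two endpoints of an open
horizontal bond lie in the same island. A \emph{chain} is a sequence of distinct
islands $C_1,\dots,C_n$ in $\ZZ^2\times Z$ with $v\in C_1$, together with an open
vertical bond from $C_i$ to $C_{i+1}$ for each $i<n$. If $v$ lies in an island,
then each site of $G_Z(v)$ lies in the last island of some chain.

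The bonds of a chain are distinct. By Lemma \ref{peierls} and \eqref{kappa},
prescribed sets and bonds form a chain with probability at most
$\prod p(C_i)\prod\beta J(r_i)$, where the $r_i$ are the lengths of the bonds. We
sum over all choices in order. Given the site at which the chain enters $C_i$,
the sum of $p(C_i)$ over the choices of $C_i$ and of a marked site in $C_i$ is at
most $\eta$. For $i<n$ the marked site is the start of the next bond, and that
bond is then determined by the layer in which it ends.

In (a), the marked site of $C_n$ is the site being counted. By \eqref{small}, the
sum is at most $\sum_{n\ge1}\eta^n(\beta\|J\|)^{n-1}\le2\eta$. In (b), it is the
start of one more open bond, which ends in layer $z'$. By (A4) and
\eqref{small}, the sum is at most
\[
\sum_{n\ge1}\alpha^nJ^{*n}(z'-z)\le\sum_{n\ge1}\alpha^nM^{n-1}J(z'-z)
\le2\alpha J(z'-z),
\]
where $J^{*n}$ is the $n$-fold convolution. Finally, given the spins and all other
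bonds, each ghost bond is open with probability at most $\beta|h-h'|$, so (c)
follows from (a).
\end{proof}

\subsection{Crossings of stacking sequences}

\begin{thm}\label{once}
If $h=h'$, then $w$ and $w'$ cross in at most one overlap.
\end{thm}

\begin{proof}
Suppose that they cross in two overlaps $(s,t)$ and $(s',t')$. We may assume that
$t\le s'$. Put $J_0=J(t-s)+J(t'-s')$, and divide the layers into the three sets
\[
Z_{\rm in}=[t,s'],\qquad Z=(s,t)\cup(s',t'),\qquad
Z_{\rm out}=(-\infty,s]\cup[t',\infty).
\]
The layers in $Z$ are common, and \eqref{straddle} gives
\begin{equation}\label{inout}
\sum_{z\in Z_{\rm in}}\ \sum_{z''\in Z_{\rm out}}J(z-z'')\le\Theta J_0.
\end{equation}

Let $Q\subset\ZZ^2$ be a square of side $N$, and let
$\Lambda_0=Q\times Z_{\rm in}$ and $\Lambda=Q\times(Z_{\rm in}\cup Z)$. Ghost
bonds have $\kappa_e=0$ and can be ignored. Let $\calb$ be the set of bonds with
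no endpoint in $\Lambda_0$. Let $R$ be the set of sites of $Q\times Z$ that are
joined to a site outside $\Lambda$ by a path of open bonds of $\calb$. Then
$S=\Lambda\setminus R$ satisfies the hypothesis of Lemma \ref{switch}. The
exchange on $S$ resolves both crossings above $Q$, and $X$ is the sum of
$\kappa_e$ over the bonds from $\Lambda_0$ to $R$ or to the complement of
$\Lambda$. We estimate $\EE X$ as $N\to\infty$, treating three kinds of bonds
separately.

\emph{Horizontal bonds.} There are $O(N)$ of them, and they contribute $O(N)$.

\emph{Vertical bonds ending outside $\Lambda$.} Consider the bond from $(x,s)$ to
$(x,t)$. With probability at least $1-2\eta$ both endpoints lie in the seas of
their layers, and then $\kappa_e\le-\beta\gamma J(t-s)$ by (A2). Hence
$\EE\kappa_e\le\beta(4\eta-\gamma)J(t-s)$. The bond from $(x,s')$ to $(x,t')$
satisfies the corresponding bound. For all other bonds we use \eqref{kappa} and
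\eqref{inout}. The contribution is at most
\[
N^2\beta J_0\,(\Theta-1-\gamma+4\eta).
\]

\emph{Vertical bonds ending in $R$.} Let $v'=(x,z')\in R$. Follow an open path
from $v'$ until it first leaves $\Lambda$. Until then it stays in $Q\times Z$. If
its last bond is vertical, then an open bond joins $G_Z(v')$ to a layer in
$Z_{\rm out}$. If its last bond is horizontal, then $v'$ lies in an island and
$|G_Z(v')|\ge d(x)$, where $d(x)$ is the distance from $x$ to
$\ZZ^2\setminus Q$. Lemma \ref{clusters} and Markov's inequality give
\[
\PP(v'\in R)\le2\alpha\sum_{z''\in Z_{\rm out}}J(z'-z'')+\frac{2\eta}{d(x)}.
\]
We have $\sum_{x\in Q}1/d(x)=O(N\log N)$. By (A4) and \eqref{inout}, the
contribution is therefore at most $O(N\log N)$ plus
\[
2N^2\alpha\beta\sum_{z\in Z_{\rm in}}\ \sum_{z'\in Z}\ \sum_{z''\in Z_{\rm out}}
J(z-z')J(z'-z'')\le N^2\beta J_0\cdot2\alpha M\Theta.
\]

Adding the three estimates, we obtain
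\[
0\le\EE X\le N^2\beta J_0\,(\Theta-1-\gamma+4\eta+2\alpha M\Theta)+O(N\log N).
\]
By \eqref{small}, the right hand side is negative for large $N$. This is a
contradiction.
\end{proof}

\subsection{Comparison of two phases}

\begin{thm}\label{compare}
\begin{itemize}
\item[(a)] If $Z$ is a set of common layers containing $0$, then the laws of
$\sigma_0$ and $\sigma'_0$ are at $\ell^1$ distance at most
\[
4\alpha\Bigl(|h-h'|+\sum_{z\notin Z}J(z)\Bigr).
\]
\item[(b)] If $h=h'$ and $w=w'$, then $\mu=\mu'$. Moreover, if $F$ is a real
function of the spins in a finite set $V$, then
\[
\sum_{y\in\ZZ^3}|\Cov_\mu(F,F\circ\tau_y)|\le2(1+2\eta)\,|V|^2\,\|F\|_\infty^2.
\]
\end{itemize}
\end{thm}

\begin{proof}
For a finite set $V$, let $G(V)$ be the union of the clusters of its sites under
all open horizontal and vertical bonds. Call $V$ \emph{free} if $G(V)$ is finite
and has no open ghost bond. Apply Lemma \ref{switch} with $\calb$ the set of all
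bonds, so that $X=0$. Take $S=G(V)$ if $V$ is free and $G(V)\subset\Lambda$, and
$S=\emptyset$ otherwise. Letting $\Lambda$ increase to $\ZZ^3$, we see that,
conditionally on $V$ being free and on the set $G(V)$, the exchange on $G(V)$
preserves the law of $(\sigma,\sigma')$. In particular, the laws of $\sigma_V$
and $\sigma'_V$ are at $\ell^1$ distance at most $2\,\PP(V\text{ is not free})$.

(a) The set $G_Z(0)$ is almost surely finite. So $\{0\}$ is free unless one of the
events in parts (b) and (c) of Lemma \ref{clusters} occurs, and the bound
follows.

(b) Now all layers are common and all ghost bonds are closed. By Lemma
\ref{clusters}(a), every finite $V$ is almost surely free, and
$\EE|G(V)|\le(1+2\eta)|V|$. Thus $\mu=\mu'$. Next,
\[
2\Cov_\mu(F,F\circ\tau_y)
=\EE\bigl[(F(\sigma)-F(\sigma'))\,(F(\tau_y\sigma)-F(\tau_y\sigma'))\bigr].
\]
If $G(V)$ does not meet the translate of $V$ on which $F\circ\tau_y$ depends,
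then the exchange on $G(V)$ changes the sign of the integrand. So this event
contributes nothing, and $|\Cov_\mu(F,F\circ\tau_y)|$ is at most
$2\|F\|_\infty^2$ times the probability that $G(V)$ meets that translate. The sum
of these probabilities over $y$ is at most $|V|\,\EE|G(V)|$.
\end{proof}

\section{Equilibrium states}\label{sect equilibrium}

\subsection{Classification}

\begin{thm}\label{main}
Let $\beta\ge\beta_0$. For every $\rho\in\Delta^\circ$ there is exactly one
equilibrium state $\mu$ of composition $\rho$. It has the following properties.
\begin{itemize}
\item[(a)] Its stacking sequence has law $\nu_{\lambda(\rho)}$, for a vector
$\lambda(\rho)\in\Delta$ with $|\lambda(\rho)-\rho|\le2\eta$.
\item[(b)] For almost every $w$, the conditional measure $\mu_w$ is a Gibbs
measure, it satisfies $\mu_w(\sigma_{(x,z)}\ne w_z)\le\eta$ for all $(x,z)$, and
its correlations are summable as in Theorem \ref{compare}\textup{(b)}.
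\item[(c)] The map $\rho\mapsto\lambda(\rho)$ is continuous, and its image
contains every vector of $\Delta$ whose coordinates all exceed $2\eta$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mu$ be any equilibrium state of composition $\rho$. It is a Gibbs measure
for $H_{h(\rho)}$, so Theorem \ref{ordered} applies. Together with Lemma
\ref{peierls} and Theorem \ref{compare}(b), this gives (b).

The law $\nu$ of the stacking sequence is shift invariant. Suppose that both
words of a crossing pair have positive probability. Then two independent
sequences $w,w'$ with law $\nu$ cross in a given overlap with positive
probability. By Poincar\'e recurrence for $\nu\otimes\nu$, they cross in
infinitely many overlaps with positive probability. This contradicts Theorem
\ref{once}, applied to $\mu_w$ and $\mu_{w'}$. Hence $\nu$ is non-crossing, and
Theorem \ref{rigid} shows that $\nu=\nu_\lambda$, where $\lambda$ is the law of
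$w_0$. Since $\mu(\sigma_0\ne w_0)\le\eta$, we have $|\lambda-\rho|\le2\eta$.

The remaining assertions follow from Lemma \ref{lipschitz} below. Indeed, for two
equilibrium states of the same composition we have $h=h'$, and since
$c_0\alpha\le1/2$, the lemma gives $\lambda=\lambda'$. The two stacking sequences
then have the same law, and the conditional measures agree almost everywhere by
Theorem \ref{compare}(b). This proves uniqueness. The lemma also gives
\[
|\lambda(\rho)-\lambda(\rho')|\le2|\rho-\rho'|+|h(\rho)-h(\rho')|,
\]
so $\lambda$ is continuous. Finally, suppose that all coordinates of
$\lambda^*\in\Delta$ exceed $2\eta$. The ball
$\{\rho\in\Delta:|\rho-\lambda^*|\le2\eta\}$ lies in $\Delta^\circ$, and it is
mapped into itself by $\rho\mapsto\lambda^*+\rho-\lambda(\rho)$. By Brouwer's
theorem this map has a fixed point $\rho$, and then $\lambda(\rho)=\lambda^*$.
\end{proof}

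\begin{lem}\label{lipschitz}
Let $\mu,\mu'$ be translation invariant Gibbs measures for $H_h,H_{h'}$, with
compositions $\rho,\rho'$ and with stacking sequences of laws
$\nu_\lambda,\nu_{\lambda'}$. Then
\[
|(\rho-\rho')-(\lambda-\lambda')|\le c_0\alpha\,\bigl(|h-h'|+|\lambda-\lambda'|\bigr).
\]
\end{lem}

\begin{proof}
Let $d(w)\in\RR^k$ be the law of $\sigma_0$ under $\mu_w$ minus the point mass at
$w_0$, and define $d'(w')$ in the same way from $\mu'$. These vectors have norm
at most $2\eta$, and their averages are $\rho-\lambda$ and $\rho'-\lambda'$.

Couple $w$ and $w'$ as in Lemma \ref{coupling}, and let $n\in[0,\infty]$ be the
least value of $|z|$ for which $w_z\ne w'_z$. If $n=0$, then
$|d(w)-d'(w')|\le4\eta\le4\alpha$. If $n>0$, then Theorem \ref{compare}(a) with
$Z=(-n,n)$ applies. In both cases
\[
|d(w)-d'(w')|\le4\alpha\Bigl(\one[n=0]+|h-h'|+\sum_{z\in\ZZ}J(z)\,\one[n\le|z|]\Bigr).
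\]
By Lemma \ref{coupling}, the event $n\le|z|$ has probability at most
$4k(|z|+1)^2|\lambda-\lambda'|$. Taking expectations completes the proof.
\end{proof}

\subsection{Typical compositions}
The map $\lambda$ might send a set of positive measure to a null set. The next
result bounds the extent to which this can happen. We give $\Delta$ its
normalized Lebesgue measure.

\begin{thm}\label{typical}
There is a constant $c$, depending only on $k$ and $J$, such that for every null
set $\caln\subset\Delta$ the set
$\{\rho\in\Delta^\circ:\lambda(\rho)\in\caln\}$ has outer measure at most
$c\sqrt\alpha$.
\end{thm}

\begin{proof}
In this proof, $c_1,c_2,\dots$ depend only on $k$ and $J$. Let $\Delta_\delta$ be
the set of vectors whose coordinates are all at least $\delta$. Its complement in
$\Delta$ has measure at most $c_1\delta$. Since $\varphi$ is convex and
$|\varphi|\le\|J\|+\log k$, we have $|h(\rho)|\le c_2/\delta$ on $\Delta_\delta$.

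By Alexandrov's theorem, the gradient $h$ of the differentiable convex function
$\varphi$ is differentiable almost everywhere, and its derivative $Dh$ is
symmetric and positive semidefinite \cite[Chapter 13]{RW}. Use orthonormal
coordinates on the affine hull of $\Delta$. The $i$th component of $h$ is
nondecreasing along each line in the $i$th direction, so the integral of its
derivative over a segment is at most its increment. Summing over $i$ bounds the
integral of the trace of $Dh$, and we obtain
\[
\int_{\Delta_\delta}\|Dh\|\le c_3/\delta,
\]
where $\|\cdot\|$ is the operator norm for $|\cdot|$. Let $\Omega$ be the set of
points of $\Delta_\delta$ at which $Dh$ exists and $c_0\alpha\|Dh\|<1/2$. By
Markov's inequality, $\Delta_\delta\setminus\Omega$ has measure at most
$c_4\alpha/\delta$.

Lemma \ref{lipschitz} and \eqref{small} give
\[
|\rho-\rho'|\le\tfrac32|\lambda(\rho)-\lambda(\rho')|+c_0\alpha|h(\rho)-h(\rho')|.
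\]
So for each $\rho\in\Omega$ there is an integer $j$ such that
$|\rho-\rho'|\le3|\lambda(\rho)-\lambda(\rho')|$ whenever $|\rho-\rho'|<1/j$.
Group the points of $\Omega$ according to $j$, and cut each group into pieces of
diameter less than $1/j$. On each of these countably many pieces, $\lambda$ is
injective and has a Lipschitz inverse. Therefore
$\Omega\cap\lambda^{-1}(\caln)$ is a null set. The outer measure in question is
thus at most $c_1\delta+c_4\alpha/\delta$, and we take $\delta=\sqrt\alpha$.
\end{proof}

\subsection{Turbulent crystals}
The permutation $\pi$ is \emph{irreducible} if it preserves none of the sets
$\{1,\dots,j\}$ with $1\le j<k$. It is a \emph{rotation} if
$\pi(a+1)\equiv\pi(a)+1\pmod k$ for all $a<k$. For $k\ge3$, the permutation
$\pi(a)=k+1-a$ of Example \ref{charges} is irreducible and is not a rotation. We
quote two results on interval exchanges.

\begin{thm}\label{known}
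Let $\pi$ be irreducible.
\begin{itemize}
\item[(a)] \cite{V} For almost every $\lambda$, the map $T_\lambda$ is rigid:
there are integers $n_j\to\infty$ such that $F\circ T_\lambda^{n_j}\to F$ in
$L^2$ for all $F\in L^2[0,1)$.
\item[(b)] \cite{AF} If $\pi$ is not a rotation, then $T_\lambda$ is weakly mixing
for almost every $\lambda$.
\end{itemize}
\end{thm}

For $q\colon A\to\RR$, the \emph{diffraction measure} of $q$ in the state $\mu$ is
the measure on the torus $\mathbb T^3$ whose Fourier coefficient at $y\in\ZZ^3$
is $\mu(q(\sigma_0)q(\sigma_y))$. Its atoms are the Bragg peaks, and an atom at
$0$ represents the peaks of the underlying lattice.

\begin{cor}\label{turbulent}
Suppose that $\pi$ is irreducible and is not a rotation, and let
$\beta\ge\beta_0$. For all $\rho$ outside a set of measure at most
$c\sqrt\alpha=O(\sqrt\beta\,e^{-\beta K/4})$, the equilibrium state $\mu$ of
composition $\rho$ has the following properties.
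\begin{itemize}
\item[(a)] It is weakly mixing under the vertical translation. Almost none of the
Gibbs measures $\mu_w$ is periodic in the vertical direction.
\item[(b)] For every non-constant $q$, there is long range order:
\[
\limsup_{z\to\infty}\Cov_\mu\bigl(q(\sigma_0),q(\sigma_{(0,z)})\bigr)>0.
\]
\item[(c)] For every non-constant $q$, the diffraction measure is the sum of the
atom $\mu(q(\sigma_0))^2\delta_0$, an absolutely continuous measure with
continuous density, and a measure $\delta_{(0,0)}\otimes\varsigma$, where
$\varsigma$ is a nonzero singular continuous measure on the circle.
\end{itemize}
\end{cor}

\begin{proof}
By Theorems \ref{typical} and \ref{known}, we may assume that
$\lambda=\lambda(\rho)$ lies in $\Delta^\circ$ and that $T_\lambda$ is rigid and
weakly mixing. Its factor $(A^\ZZ,\nu_\lambda)$, with the shift $\tau$, has the
same two properties. In particular, $\nu_\lambda$ gives measure zero to the
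periodic sequences, which proves the second assertion of (a).

Let $F$ be a real local function, and put $m(w)=\mu_w(F)-\mu(F)$. For $y=(x,z)$,
translation invariance and the horizontal invariance of $w$ give
\begin{equation}\label{split}
\Cov_\mu(F,F\circ\tau_y)
=\int\Cov_{\mu_w}(F,F\circ\tau_y)\,d\nu_\lambda(w)
+\int m\cdot(m\circ\tau^z)\,d\nu_\lambda .
\end{equation}
By Theorem \ref{main}(b), the first term is absolutely summable in $y$, so it is
the Fourier transform of a continuous density. The second term equals
$\hat\varsigma(z)$, where $\varsigma$ is the spectral measure of $m$. By weak
mixing, $\varsigma$ has no atoms. Since local functions are dense in $L^2(\mu)$,
this proves the first assertion of (a).

By rigidity, $\hat\varsigma(n_j)\to\hat\varsigma(0)$, so the characters of degree
$n_j$ tend to $1$ in $L^2(\varsigma)$. By the Riemann--Lebesgue lemma,
$\varsigma$ has no absolutely continuous part.

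Now let $F=q(\sigma_0)$. Then $\mu_w(F)$ differs from $q(w_0)$ by at most
$\eta(\max q-\min q)$. We have $\eta<1/2$, and $w_0$ takes every value with
positive probability. Hence $m$ is not almost surely constant, and
$\hat\varsigma(0)>0$. Assertion (c) now follows from \eqref{split}, and (b)
follows by taking $y=(0,n_j)$.
\end{proof}

\section{Proof that Gibbs measures are ordered}\label{sect ordered}

It remains to prove Theorem \ref{ordered}. We establish the Peierls bound on a
torus, transfer it to all translation invariant Gibbs measures, and then to their
conditional measures.

\subsection{The torus}
Let $\Lambda=(\ZZ/2N\ZZ)^2\times\{1,\dots,2N\}$, and let $\mu_\Lambda$ be the
Gibbs measure for $H_h$ with periodic boundary conditions in the horizontal
directions and free boundary conditions in the vertical direction.

\begin{lem}\label{torus}
For every set $E$ of horizontal edges of $\Lambda$, we have
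$\mu_\Lambda(B_E)\le\eps^{|E|}$.
\end{lem}

\begin{proof}
Regard each column as a single spin. Then $\mu_\Lambda$ is a model on the
two-dimensional torus with a one-site potential and a symmetric nearest neighbour
interaction. It is therefore reflection positive for reflections in lines of
sites, and it satisfies the chessboard estimate of \cite{FILS}. That is, if for
each unit square $t$ the event $B_t$ depends only on the four columns at the
corners of $t$, then
\[
\mu_\Lambda\Bigl(\bigcap_tB_t\Bigr)\le\prod_t\mu_\Lambda(B_t^*)^{1/(2N)^2},
\]
where $B_t^*$ is the intersection of the reflected copies of $B_t$ in all
$(2N)^2$ unit squares.

Assign each edge of $E$ to the unit square of which it is the bottom or the left
side. Let $m_t$ be the number of layers that contain an edge assigned to $t$, so
that $2\sum_tm_t\ge|E|$. Choose one such edge in each of these layers, and let
$B_t$ be the event that the chosen edges are broken.

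On $B_t^*$, each of the $m_t$ layers has at least $(2N)^2/2$ broken edges. Fill
these layers with one species for which $h$ is largest. This removes their broken
edges and does not increase the one-site energy. It increases the vertical energy
by at most $2\|J\|$ for each site in these layers. Since $K\ge8\|J\|$, the energy
drops by at least $m_t(2N)^2K/4$. Each configuration has at most $k^{m_t(2N)^2}$
preimages under this operation, and hence
\[
\mu_\Lambda(B_t^*)\le\bigl(ke^{-\beta K/4}\bigr)^{m_t(2N)^2}=\eps^{2m_t(2N)^2}.
\]
The lemma follows from the chessboard estimate.
\end{proof}

\subsection{Translation invariant Gibbs measures}
We use a large deviation comparison, in the manner of Biskup and Koteck\'y
\cite{BK}. Let $\mu$ be a translation invariant Gibbs measure for $H_h$, and fix
a nonempty finite set $E$ of horizontal edges. Choose $L$ so large that the
translates of $E$ by $L\ZZ^3$ are disjoint. Identify $\Lambda$ with a cube in
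$\ZZ^3$. Let $n$ be the number of these translates that lie in the cube, so that
$n$ is of order $N^3$, and let $Y$ be the number of them in which all edges are
broken. For $s>0$, expand $e^{sY}$ as a product of $n$ factors of the form
$1+(e^s-1)\one_{B}$. Lemma \ref{torus} gives
\[
\mu_\Lambda(e^{sY})\le\bigl(1+(e^s-1)\eps^{|E|}\bigr)^n.
\]
Since $\sum_{r\geq1}rJ(r)<\infty$, the Hamiltonian in the cube with an arbitrary
boundary condition differs from the one defining $\mu_\Lambda$ by $O(N^2)$,
uniformly in the configuration. By the DLR equations, the marginal of $\mu$ on
the cube is at most $e^{O(N^2)}\mu_\Lambda$. Jensen's inequality now gives
\[
sn\,\mu(B_E)\le\log\mu(e^{sY})\le n(e^s-1)\eps^{|E|}+O(N^2).
\]
Divide by $sn$, let $N\to\infty$, and then let $s\to0$. We obtain
$\mu(B_E)\le\eps^{|E|}$, so $\mu$ is ordered.

\subsection{Conditioning on the stacking sequence}
Since $w$ is tail measurable, almost every $\mu_w$ is a Gibbs measure for $H_h$,
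see \cite[Chapter 7]{G}. Fix $E$ and $L$ as above. Let $\mathcal I$ be the
$\sigma$-algebra of events that are invariant under the horizontal translations
by $L\ZZ^2$, and put $W=\mu(B_E\mid\mathcal I)$. By the ergodic theorem, $W$ is
the limit of the averages of $\one_{B_{E+x}}$ over $x$ in growing boxes of
$L\ZZ^2$. Hence $\mu(W^j)$ is the limit of the averages of
\[
\mu(B_{E+x_1}\cap\dots\cap B_{E+x_j})
\]
over $j$-tuples in these boxes. The proportion of tuples with a repeated entry
tends to zero. For every other tuple, this probability is at most $\eps^{j|E|}$,
because $\mu$ is ordered. Thus $\mu(W^j)\le\eps^{j|E|}$ for all $j$, and so
$W\le\eps^{|E|}$ almost surely.

The stacking sequence is $\mathcal I$-measurable. Therefore
$\mu_w(B_E)=\mu(W\mid w)\le\eps^{|E|}$ for almost every $w$. As there are only
countably many sets $E$, almost every $\mu_w$ is ordered, and Theorem
\ref{ordered} is proved. \qed

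\end{document}
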